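\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Representations of the Lie algebras of singularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 17B10, 17B68, 17B69, 32S25}

\begin{abstract}
Borcherds' construction attaches to the Milnor lattice of an isolated
hypersurface singularity a Lie algebra generated by the vanishing cycles.
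We determine its weight modules with finite-dimensional weight spaces when
the intersection form, taken modulo its radical, has at least four negative
eigenvalues. The first result is that every such module is integrable. The
second is that, up to trivial modules, these modules are equivalent to
positive energy representations of the Virasoro algebra with central charge
$26-r$, where $r$ is the rank of the lattice. This yields a classification
of the irreducible modules and a formula for their characters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vanishing cycles of a simple singularity form a root system of type
ADE, and the corresponding simple Lie algebra can be recovered from the
Milnor lattice by means of vertex operators. Borcherds' construction
\cite{B1} makes sense for any even lattice, so it attaches a Lie algebra
$\g$ to any isolated hypersurface singularity (see \cite{SY,Sl} for Lie
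algebras of this kind). In the introduction to \cite{M1}, Milanov names
two basic open problems about these algebras: to find the root
multiplicities, and to classify the irreducible representations. His
motivation is the search for analogues of the Kac--Wakimoto hierarchies,
where the same construction has recently reappeared \cite{M2}. The subject
of this paper is the second problem. The obstacle is that for most
singularities the intersection form has several negative eigenvalues.
There is then no Weyl chamber, and the theory of highest weights is not
available.

A supply of representations has long been known from string theory. The
Lie algebra $\g$ commutes with the Virasoro algebra, so it acts on spaces
of primary vectors. The size of these spaces is given by the no-ghost
theorem of Brower \cite{Br} and Goddard--Thorn \cite{GT}, which was applied
to Lie algebras by I.~Frenkel \cite{Fr} and Borcherds \cite{B1,B2}. In this
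setting one meets a second, ``longitudinal'' Virasoro algebra, of central
charge $26-r$, where $r$ is the rank of the lattice (see \cite{Br,GN}). In a
related direction, Billig \cite{Bi} built modules over toroidal extended
affine Lie algebras from lattice vertex algebras and Virasoro modules with
total central charge $26$ (see also \cite{CLT}). These works construct
representations. To our knowledge, it was not known whether $\g$ has any
others.

We prove that it has none with finite weight multiplicities, as soon as the
lattice contains four orthogonal hyperbolic planes. Our first result is
that finiteness of the multiplicities already forces integrability. Our
main result is a converse to the no-ghost theorem: up to trivial modules,
every representation is the space of physical states attached to a unique
Virasoro module of central charge $26-r$. An irreducible representation has
no highest weight, but it has a \emph{highest norm}, and it is determined by
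this number and a coset of the lattice. The proof has a local and a global
part. For an isotropic vector $\delta$ we analyze the weights $\lambda$
with $(\lambda|\delta)=1$, and we extract a Virasoro action from the
isotropic root spaces of $\g$. We then continue this description from one
$\delta$ to the next and show that the continuation has no monodromy.

For a surface singularity with non-degenerate intersection form, our
hypothesis says exactly that the geometric genus is at least $2$. We do not
treat forms with fewer than four negative eigenvalues, which include those
of the unimodal and bimodal singularities. If the form is degenerate, our
results concern the Milnor lattice modulo its radical.

\section{Statement of the main results}

\subsection{Milnor lattices}
A \emph{hyperbolic plane} is a lattice $U=\langle e,f\rangle$ with
$(e|e)=(f|f)=0$ and $(e|f)=1$. Throughout the paper, $Q$ is a
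non-degenerate even lattice of rank $r$ that contains the orthogonal sum
$U^4$. We write $Q^*$ for the dual lattice, $\h=Q\otimes\C$, and
$\lambda^2=(\lambda|\lambda)$. A tuple $\lambda_1,\dots,\lambda_j\in Q^*$ is
\emph{unimodular} if the map $Q\to\Z^j$, $v\mapsto((\lambda_i|v))_i$, is
onto. A \emph{root} is a vector $\alpha\in Q$ with $\alpha^2=2$, and
$\Delta$ is the set of unimodular roots.

Take an isolated hypersurface singularity in an odd number of variables,
and fix the sign of the intersection form so that the vanishing cycles have
square $2$. The following consequence of known results is proved in
Appendix \ref{app}.

\begin{proposition}\label{milnor}
Let $Q$ be the Milnor lattice modulo its radical. If the form has at least
four negative eigenvalues, then $Q$ contains $U^4$, and $\Delta$ is the
image of the set of vanishing cycles.
\end{proposition}

For a surface singularity the number of non-positive eigenvalues is twice
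the geometric genus \cite{Du}.

\subsection{The Lie algebra}
We refer to \cite{K} for lattice vertex algebras. For $\gamma\in Q^*/Q$, let
$V_{\gamma+Q}=\bigoplus_{\lambda\in\gamma+Q}F_\lambda$ be the corresponding
module over the lattice vertex algebra $V_Q$. Here $F_\lambda$ is the Fock
space generated from $e^\lambda$ by the operators $h(-n)$ with $h\in\h$,
$n>0$. We have $e^\alpha e^\beta=\epsilon(\alpha,\beta)e^{\alpha+\beta}$
with $\epsilon=\pm1$. The vertex operator of $e^\beta$ is
\[
\Gamma^\beta(z)=E(\beta,z)\,e^\beta z^{\beta(0)},\qquad
E(\beta,z)=\exp\Big(\sum_{n>0}\frac{\beta(-n)}{n}z^n\Big)
\exp\Big(-\sum_{n>0}\frac{\beta(n)}{n}z^{-n}\Big).
\]
The Virasoro algebra acts with central charge $r$. For
$k\in\gamma^2/2+\Z$ put
\[
P^k_\gamma=\{v\in V_{\gamma+Q}\ :\ L_0v=kv,\ L_nv=0\ (n>0)\}.
\]
Borcherds' \emph{Lie algebra of physical states} is
$\g=P^1_0/L_{-1}P^0_0$, with bracket $[u,v]=u_{(0)}v$. It acts on
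$V_{\gamma+Q}$ by the operators $u_{(0)}$, which commute with all $L_n$. In
particular it acts on $P^k_\gamma$.

The algebra $\g$ is graded by $Q$, with $\g_0=\h$ and $\g_\beta=0$ for
$\beta^2>2$. For a root $\alpha$, the space $\g_\alpha$ is spanned by the
class $x_\alpha$ of $e^\alpha$, and $\operatorname{ad}x_\alpha$ is locally
nilpotent. If $\nu^2=0$, then $\g_\nu$ consists of the classes $a[\nu]$ of
$a(-1)e^\nu$, where $a\in\h$ and $a\perp\nu$. We have $\nu[\nu]=0$ and
$a[0]=a$. For roots $\alpha,\beta$,
\begin{equation}\label{br}
[x_\alpha,x_\beta]=\pm x_{\alpha+\beta}\ \text{ if }(\alpha|\beta)=-1,\qquad
[x_\alpha,x_\beta]=\pm\alpha[\alpha+\beta]\ \text{ if }(\alpha|\beta)=-2.
\end{equation}
For $a,b\perp\nu$, the bracket $[a[m\nu],b[n\nu]]$ equals $\pm m(a|b)\nu$
if $m+n=0$, and vanishes otherwise. We will see along the way (Corollary
\ref{gen}) that the $x_\alpha$ with $\alpha\in\Delta$ generate $\g$. So in
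the situation of Proposition \ref{milnor}, $\g$ is the Lie algebra generated
by the vanishing cycles.

\subsection{Harish-Chandra modules}
A \emph{Harish-Chandra module} is a $\g$-module
$M=\bigoplus_{\lambda\in\h}M_\lambda$ such that $h\in\h$ acts on $M_\lambda$
by $(h|\lambda)$ and all $M_\lambda$ are finite-dimensional.

\begin{theorem}\label{t1}
Every Harish-Chandra module is integrable, i.e., $x_\alpha$ acts locally
nilpotently for all $\alpha\in\Delta$.
\end{theorem}

The set $\Delta$ generates $Q$ (Lemma \ref{planes}), so all weights lie in
$Q^*$. Hence every Harish-Chandra module is a direct sum of modules from the
categories $\mathcal C_\gamma$, $\gamma\in Q^*/Q$, where $\mathcal C_\gamma$
consists of the Harish-Chandra modules with weights in $\gamma+Q$. Let
$\overline{\mathcal C}_\gamma$ be the Serre quotient of $\mathcal C_\gamma$
by the \emph{trivial} modules, i.e., those with $M=M_0$. For $\gamma\neq0$
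it is $\mathcal C_\gamma$ itself.

\subsection{The classification}
Let $\mathcal O_\gamma$ be the category of Virasoro modules of central
charge $26-r$ on which $L_0$ is diagonalizable, with finite-dimensional
eigenspaces and with eigenvalues in $1-\gamma^2/2+\Z$ that are bounded
below. We write $\mathsf M(s)$ for the Verma module of lowest energy $s$, and
$\mathsf L(s)$ for its irreducible quotient. For $N\in\mathcal O_\gamma$,
the Virasoro module $W=V_{\gamma+Q}\otimes N$ has central charge $26$. Put
\[
\cP(N)=\text{image of }\{w\in W:L_0w=w,\ L_nw=0\ (n>0)\}
\text{ in }W\Big/\sum_{n>0}L_{-n}W.
\]
This is an object of $\mathcal C_\gamma$. Our main result is the following.

\begin{theorem}\label{t2}
The functor $\cP$ induces an equivalence of categories
$\mathcal O_\gamma\simeq\overline{\mathcal C}_\gamma$. Under this
equivalence the Verma module $\mathsf M(1-k)$ corresponds to $P^k_\gamma$.
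\end{theorem}

As a consequence we solve the classification problem of \cite{M1} for
modules with finite weight multiplicities.

\begin{corollary}\label{c1}
The non-trivial irreducible Harish-Chandra modules are in bijection with the
pairs $(\gamma,k)$, where $\gamma\in Q^*/Q$ and $k\in\gamma^2/2+\Z$. The
module $\mathbb L(\gamma,k)$ is the irreducible quotient of
$\cU(\g)e^\mu\subset P^k_\gamma$, for any non-zero $\mu\in\gamma+Q$ with
$\mu^2=2k$. The multiplicity of a non-zero weight $\lambda\in\gamma+Q$ in
$\mathbb L(\gamma,k)$ is the coefficient of $q^{1-\lambda^2/2}$ in
\[
\operatorname{tr}_{\mathsf L(1-k)}\big(q^{L_0}\big)\
\prod_{n\ge1}(1-q^n)^{2-r}.
\]
\end{corollary}

The characters of all $\mathsf L(s)$ are known \cite{FF}. Outside five
values of $r$ the answer is particularly short. Define $p_j(n)$ by
$\sum_np_j(n)q^n=\prod_{n\geq 1}(1-q^n)^{-j}$.

\begin{corollary}\label{c2}
Let $r\notin\{25,26,28,33,50\}$ and $0\ne\lambda\in\gamma+Q$, and put
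$n=k-\lambda^2/2$. If $k=1+(m^2-1)(25-r)/24$ for an integer $m\geq1$, then
\[
\dim\mathbb L(\gamma,k)_\lambda=p_{r-1}(n)-p_{r-1}(n-m^2).
\]
For all other $k$ we have $\dim\mathbb L(\gamma,k)_\lambda=p_{r-1}(n)$.
\end{corollary}

For example, $x^2+y^3+z^{13}$ has Milnor lattice $E_8^2\oplus U^4$. Its Lie
algebra has exactly one non-trivial irreducible Harish-Chandra module for
each $k\in\Z$. The correction term occurs when $k-1$ is a generalized
pentagonal number.

\section{Integrability}

\subsection{Hyperbolic planes}
Let $K$ be an even lattice, possibly degenerate. A hyperbolic plane
$U=\langle e,f\rangle\subset K$ is an orthogonal direct summand. For
$v\in U^\perp$, the vector $\delta_v=v+f-\frac{v^2}{2}e$ is isotropic and
$\alpha_v=\delta_v+e$ is a root. Both pair to $1$ with $e$.

We call $w\in K$ \emph{transversal} to
$\lambda_1,\dots,\lambda_j\in\operatorname{Hom}(K,\Z)$ if $(e|w)=1$ for some
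$e\in K$ on which all $\lambda_i$ vanish. In that case, adjoining $w$ to a
unimodular tuple of integral combinations of the $\lambda_i$ gives a
unimodular tuple. The next lemma is standard and goes back to Eichler.

\begin{lemma}\label{planes}
Suppose that $K\supset U^m$, and let
$\lambda_1,\dots,\lambda_j\in\operatorname{Hom}(K,\Z)$ with $j<m$.
\begin{enumerate}
\item[(a)] The $\lambda_i$ vanish on some sublattice $U^{m-j}\subset U^m$.
\item[(b)] For every $v\in K$ there are a root and an isotropic vector,
both transversal to $\lambda_1,\dots,\lambda_j$, on which the $\lambda_i$
take the same values as on $v$.
\item[(c)] If $m\ge2$, then $K$ is generated by the roots $\alpha_v$
attached to the first summand of $U^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A linear form on $U^m$ is given by a vector of $U^m$. Identify $U^2$
with the integral $2\times2$ matrices, with $v^2=2\det v$. The group
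$SL_2(\Z)\times SL_2(\Z)$ brings any matrix to diagonal form, so any vector
of $U^2$ lies in one summand of a splitting $U\oplus U$. Repeating this, we
see that any vector of $U^m$ is orthogonal to some $U^{m-1}$. Now use
induction on $j$.

(b) Choose $U$ on which the $\lambda_i$ vanish, replace $v$ by its
projection to $U^\perp$, and take $\alpha_v$ and $\delta_v$.

(c) We have $\alpha_v+\alpha_w-\alpha_{v+w}-\alpha_0=(v|w)e$, and $(v|w)=1$
for suitable $v,w$. So the span contains $e$, then $f$, and then every $v$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We use the familiar alternative between injective and locally nilpotent
root vectors (cf.\ \cite{Fe}), together with the following standard fact.

\begin{lemma}\label{string}
If $x_\beta$ is locally nilpotent on a Harish-Chandra module $M$, then for
every $\lambda$ we have $M_{\lambda+k\beta}=0$ for $k\gg0$.
\end{lemma}
\begin{proof}
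Otherwise, for infinitely many $k>0$ there is a non-zero
$v_k\in M_{\lambda+k\beta}$ with $x_\beta v_k=0$. For large $k$, the vectors
$x_{-\beta}^kv_k\in M_\lambda$ are non-zero eigenvectors of the Casimir
element of $\mathfrak{sl}_2$, with distinct eigenvalues. This contradicts
$\dim M_\lambda<\infty$.
\end{proof}

Suppose that $\alpha\in\Delta$ and that $x_\alpha$ is not locally nilpotent
on $M$. The vectors killed by a power of $x_\alpha$ form a submodule.
Passing to the quotient, we may assume that $x_\alpha$ is injective. Let $v$
be a weight vector that is an eigenvector of the Casimir element. Then
$x_{-\alpha}x_\alpha$ acts on $x_\alpha^kv$ by a quadratic polynomial in
$k$. After replacing $v$ by $x_\alpha^{k_0}v$, this polynomial has no zeros
with $k\ge0$. So all $x_\alpha^kv$ survive in an irreducible quotient of
$\cU(\g)v$, and we may assume that $M$ is irreducible.

Now every $x_\beta$ is either injective or locally nilpotent. Let
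$\Phi\ni\alpha$ be the set of roots of the first kind. It has two
properties.
\begin{enumerate}
\item[(i)] A root in the convex hull of $\Phi$ lies in $\Phi$. Indeed, a
positive multiple of it is a sum of elements of $\Phi$, so Lemma
\ref{string} rules out local nilpotence.
\item[(ii)] If $\alpha=\beta_1+\beta_2$ is a sum of two roots, then one of
them lies in $\Phi$. Indeed, if $v\neq 0$ and $x_{\beta_1}v=0$, then
$x_{\beta_1}^mx_{\beta_2}^mv=\pm m!\,x_\alpha^mv\ne0$ for all $m$.
\end{enumerate}

By Lemma \ref{planes} there is a root $\beta_1$ with $(\alpha|\beta_1)=1$.
Put $\beta_2=\alpha-\beta_1$. Choose
$\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle$ orthogonal to $\beta_1$
and $\beta_2$, and let $\Pi=\Z e_1+\Z e_2$. By (ii), $\Pi$ is the union of
\[
A_1=\{\nu\in\Pi:\beta_1+\nu\in\Phi\}\quad\text{and}\quad
A_2=\{\nu\in\Pi:\beta_2-\nu\in\Phi\}.
\]
If $A_1\ne\Pi$, then by (i) the set $A_1$ lies in a half-plane. In either
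case one of the two sets contains all lattice points of a half-plane. Take
a base point deep inside it. We obtain a root $\beta\perp\Pi$ and a real
linear form $\xi$ on $\Pi$ such that $\beta-\nu\in\Phi$ whenever
$|\xi(\nu)|\le1$. Therefore
\begin{equation}\label{bound}
\dim M_{\lambda+\nu}\le\dim M_{\lambda+\beta}
\qquad(\lambda\in\h,\ \nu\in\Pi,\ |\xi(\nu)|\le1).
\end{equation}

No non-zero $\nu\in\Pi\otimes\C$ is orthogonal to all weights. For if it
were, we could choose $i$ with $(f_i|\nu)\ne0$. Then $x_{\beta_1+f_i}$ would
act by zero, and so would $x_\alpha=\pm[x_{\beta_1+f_i},x_{\beta_2-f_i}]$.
Hence there are two weights $\lambda_1,\lambda_2$ whose restrictions to
$\Pi$ are linearly independent. Put $C=\max_i\dim M_{\lambda_i+\beta}$.

Given $j$, choose $0\ne\nu\in\Pi$ with $2j|\xi(\nu)|\le1$, and
$\lambda\in\{\lambda_1,\lambda_2\}$ with $(\lambda|\nu)\ne0$. Let
$a_1,a_2\perp\nu$ be orthonormal. The four elements $a_i[\pm\nu]$ make
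$\bigoplus_nM_{\lambda+n\nu}$ a module over the second Weyl algebra. Let
$\mathcal B_j$ be the space of elements of degree at most $j$ in this
algebra, and let $0\ne v\in M_\lambda$. The lemma behind Bernstein's
inequality \cite[Ch.~9, \S4]{Co} says that the map
$\mathcal B_j\to\operatorname{Hom}(\mathcal B_jv,\mathcal B_{2j}v)$ is
injective. Together with \eqref{bound} this gives
\[
\binom{j+4}{4}\le(4j+1)^2C^2,
\]
which is false for large $j$. \qed

\section{Physical states}

In this section we describe $\cP(N)$ in light-cone coordinates.

\subsection{The no-ghost theorem}
We recall the argument of Goddard and Thorn \cite{GT}, since we need it for
modules $N$ without an invariant form.

Let $\lambda\ne0$. Choose isotropic $\delta,d\in\h$ with
$(\delta|\lambda)=(\delta|d)=1$, and put $\h'=\{\delta,d\}^\perp$. Then
\[
W_\lambda:=F_\lambda\otimes N=\C[\delta(-n),d(-n):n>0]\otimes A,
\]
where $A$ is the tensor product of $N$ and a Fock space of $\h'$. The
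Virasoro operators are
\begin{equation}\label{Ln}
L_n=\sum_{j\in\Z}:\!d(n-j)\delta(j)\!:+\,L_n^A,\qquad\delta(0)=1.
\end{equation}
Let $\mathfrak n_\pm$ be the Lie algebra spanned by $L_{\pm n}$ and
$\delta(\pm n)$ with $n>0$. Let $T\subset W_\lambda$ be the subspace killed
by $\mathfrak n_+$.

\begin{lemma}\label{noghost}
We have $W_\lambda=A\oplus\mathfrak n_-W_\lambda$. The projection $\pi$ onto
$A$ induces an isomorphism from $\cP(N)_\lambda$ to the part of $A$ where
$L_0=1$. Every class in $\cP(N)_\lambda$ has a representative in $T$.
\end{lemma}
\begin{proof}
Modulo $\sum_{j>0}\delta(-j)W_\lambda$, the operator $L_{-n}$ is
multiplication by $d(-n)$ plus terms that do not raise the degree in the
variables $d(-j)$. So $A$ generates $W_\lambda$ over $\cU(\mathfrak n_-)$,
and by counting dimensions it generates freely. The same applies to the
graded dual of $W_\lambda$. Hence $T$ and $A$ have equal graded dimensions.

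We use two commutator computations from \cite{GT} (see also
\cite[\S5]{B2}). The first is that the Verma modules with $\delta(0)=1$ over
the algebra spanned by all $L_n$ and $\delta(n)$ are irreducible. It follows
that $\cU(\mathfrak n_-)\otimes T\to W_\lambda$ is injective, and hence
bijective. Thus $\pi:T\to A$ is an isomorphism, and
\[
W_\lambda=S\oplus T',\qquad S=\sum_{n>0}L_{-n}W_\lambda,\quad
T'=\C[\delta(-n):n>0]\,T .
\]
The second is that at central charge $26$, the operators $L_1$ and
$L_2+\frac32L_1^2$ map $S\cap\ker(L_0-1)$ into $S$. They also preserve $T'$.
So the $T'$-component of a primary vector with $L_0=1$ is primary. A primary
vector $t\in T'$ lies in $T$: if $m$ were the largest index such that
$\delta(-m)$ occurs in $t$, then
$L_mt=m\,\partial t/\partial\delta(-m)\neq0$.
\end{proof}

In particular, for $\lambda\ne0$,
\begin{equation}\label{dim}
\dim\cP(N)_\lambda=\sum_s\dim N_s\cdot p_{r-2}(1-s-\lambda^2/2),\qquad
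\dim(P^k_\gamma)_\lambda=p_{r-1}(k-\lambda^2/2).
\end{equation}
For the second formula, note that the first paragraph of the proof does not
use the central charge. With $N=\C$ it shows that the self-dual module
$F_\lambda$ is free over the enveloping algebra of the $L_{-n}$, $n>0$.

\subsection{Light-cone formulas}\label{lc}
Let $\delta\in Q$ be unimodular and isotropic. Choose an isotropic $d\in Q$
with $(\delta|d)=1$, and write $Q=\langle\delta,d\rangle\oplus Q'$. By Lemma
\ref{planes}(a), $Q'\cong\delta^\perp/\Z\delta$ contains $U^3$. Represent
$\gamma$ by a vector of $(Q')^*$. Put $V'=V_{\gamma+Q'}$, and denote its
Virasoro operators by $L_n'$. We normalize the signs of the $e^\beta$ so that
$V_Q=V_{\langle\delta,d\rangle}\otimes V_{Q'}$ and
$\epsilon(n\delta,\cdot)=1$. The \emph{level one subspace} of
$M\in\mathcal C_\gamma$ is
\[
M[\delta]=\bigoplus_{(\lambda|\delta)=1}M_\lambda .
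\]
By Lemma \ref{noghost}, $\pi$ identifies $\cP(N)[\delta]$ with
$V'\otimes N$. Write $L(z)=\sum L_kz^{-k-2}$ for the Virasoro field of $N$.
Formulas similar to the following ones appear in \cite{Bi}.

\begin{proposition}\label{model}
Let $h\in\h'$, let $\alpha\in Q'$ be a root, and let $\nu\in Q'$ be
non-zero and isotropic. On $\cP(N)[\delta]=V'\otimes N$ we have
\begin{equation}\label{FK}
h[n\delta]=h(n)\otimes1,\qquad
\sum_nx_{\alpha+n\delta}\,z^{-n-1}=\Gamma^\alpha(z)\otimes1 .
\end{equation}
An element $x=a[\nu+n\delta]$ acts by
\begin{equation}\label{iso}
x=B_x\otimes1-(a|\delta)\Res_z z^{n+1}\,\Gamma^\nu(z)\otimes L(z),
\end{equation}
where $B_x$ does not depend on $N$. If $a=b+c\,\delta$ with $b\in\h'$, then
$B_x=\Res_zz^n(b(z)+c/z)\Gamma^\nu(z)$.
\end{proposition}
\begin{proof}
Take a representative $t\in T$. It lies in the subspace $W^\circ$ killed by
all $\delta(j)$ with $j>0$, i.e., it contains no $d(-j)$. On $W^\circ$ the
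map $\pi$ sets all $\delta(-j)$ equal to zero. So it turns
$\Gamma^{n\delta}(z)$ into $z^n$ and $\delta(z)$ into $1/z$, and it commutes
with the fields of $V_{Q'}$. This proves everything except for the
contribution of the $d$-component of $a$, which is $(a|\delta)$ times
\[
\Res_z\Big(\sum_{k<0}d(k)z^{-k-1}\,\Gamma^{\nu+n\delta}(z)
+\Gamma^{\nu+n\delta}(z)\sum_{k\ge0}d(k)z^{-k-1}\Big).
\]
For $k\geq0$ we have $d(k)t\in W^\circ$. By \eqref{Ln}, the equations
$L_0t=t$ and $L_kt=0$ give $\pi(d(0)t)=(1-L_0^A)\pi t$ and
$\pi(d(k)t)=-L_k^A\pi t$ for $k>0$. For $k<0$ and $w\in W^\circ$, the
equation $\pi(L_kw)=0$ gives $\pi(d(k)w)=-L_k^A\pi w$. Substituting
$L^A_k=L_k'\otimes1+1\otimes L_k$, we obtain \eqref{iso}.
\end{proof}

\section{The level one subspace}

We keep the notation of Section \ref{lc}, and let $M\in\mathcal C_\gamma$ be
arbitrary. The goal is to show that the formulas of Proposition \ref{model}
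hold on $M[\delta]$. We will often use two facts about integrable
$\mathfrak{sl}_2$-modules. For $\alpha\in\Delta$, if $\lambda$ is a weight
of $M$ and $(\lambda|\alpha)<0$, then $\lambda+\alpha$ is a weight. For any
root $\alpha$,
\begin{equation}\label{surj}
\g_\beta=[x_\alpha,\g_{\beta-\alpha}]\qquad\text{if }(\alpha|\beta)>0 .
\end{equation}

\subsection{The vacuum space}
\begin{lemma}\label{bounded}
The squares of the weights of $M[\delta]$ are bounded above.
\end{lemma}
\begin{proof}
The argument is modelled on \cite{Ch}. Put $\lambda=d+\gamma$ and fix
$\alpha\in\Delta\cap Q'$. By Lemma \ref{string}, $M_{\lambda+j\alpha}=0$ for
some $j>0$. Every large $n$ is a sum $n_1+\dots+n_j$ with
$n_i>(\lambda|\alpha)+2j$. If $\lambda+n\delta$ were a weight, we could add
the roots $\alpha-n_i\delta$ one after another and conclude that
$\lambda+j\alpha$ is a weight. So $M_{\lambda+n\delta}=0$ for $n\gg0$.

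The product of the reflections in $\alpha$ and $\alpha+\delta$ permutes the
weights of $M[\delta]$, and modulo $\delta$ it translates them by $\alpha$.
Since $\Delta\cap Q'$ generates $Q'$, every weight of $M[\delta]$ has the
same square as some weight $\lambda+n\delta$.
\end{proof}

The operators $h(n):=h[n\delta]$, $h\in\h'$, satisfy the Heisenberg
relations on $M[\delta]$. By Lemma \ref{bounded}, $M[\delta]$ is the tensor
product of a Fock space and the subspace $\mathcal Z$ killed by all $h(n)$
with $n>0$. Define
\[
\Omega=\Omega(M)=\bigoplus_s\Omega_s,\qquad
\Omega_s=\mathcal Z\cap M_{d+\gamma+(1-s-\gamma^2/2)\delta}.
\]
The spaces $\Omega_s$ are finite-dimensional and vanish for $s\ll0$.

\begin{lemma}\label{vacuum}
There is an isomorphism $M[\delta]\cong V'\otimes\Omega$, functorial in $M$,
under which \eqref{FK} holds. The element $d\in\h$ acts on
$V'\otimes\Omega_s$ by $1-L_0'-s$.
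\end{lemma}
\begin{proof}
We use the $Z$-operators of Lepowsky and Wilson \cite{LW}. For $\beta\in Q'$
with $\beta^2\le2$, the vector $\delta(-1)^{1-\beta^2/2}e^{\beta+n\delta}$
lies in $P^1_0$. Let $x_{\beta,n}\in\g$ be its class, and put
$x_\beta(z)=\sum_nx_{\beta,n}z^{-n-\beta^2/2}$.

Let $\alpha\in Q'$ be a root and $k=-(\alpha|\beta)$. If $k\le0$, then
$x_\alpha(z)$ and $x_\beta(w)$ commute. If $k>0$, then for fixed $m+n$ the
bracket $[x_{\alpha,m},x_{\beta,n}]$ is a polynomial in $m$ with leading
term $\epsilon(\alpha,\beta)\,x_{\alpha+\beta,m+n}\,m^{k-1}/(k-1)!$. This is
immediate from the formula for $\Gamma^{\alpha+m\delta}(z)$. Taking the
$(k-1)$-st difference in $m$ gives
\begin{equation}\label{ope}
\Res_z(z-w)^{k-1}[x_\alpha(z),x_\beta(w)]
=\epsilon(\alpha,\beta)\,x_{\alpha+\beta}(w).
\end{equation}

The modes of $x_{\pm\alpha}(z)$ generate an affine algebra
$\widehat{\mathfrak{sl}}_2$. By Lemma \ref{bounded}, $M[\delta]$ is a
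restricted integrable module of level one. Such a module is a direct sum of
integrable highest weight modules \cite{DLM}. So the Frenkel--Kac formula
\cite{FK} shows that
\begin{equation}\label{Z}
x_\beta(z)=E(\beta,z)\,Z_\beta\,z^{\beta(0)}
\end{equation}
for every root $\beta\in Q'$. Here $Z_\beta$ is an operator on $\mathcal Z$,
and $Z_\beta Z_{-\beta}=\epsilon(\beta,-\beta)$. For two roots we have
$Z_\alpha Z_\beta=(-1)^{(\alpha|\beta)}Z_\beta Z_\alpha$. If
$(\alpha|\beta)\ge0$, this holds because $x_\alpha(z)$ and $x_\beta(w)$
commute, and otherwise we replace $\beta$ by $-\beta$.

Now let $\beta^2\leq 2$. Suppose that \eqref{Z} holds for $\beta$, with
$Z_\beta=\pm\prod Z_{\alpha_i}$ and $\sum\alpha_i=\beta$. If $\alpha$ is a
root with $(\alpha|\beta)<0$, then \eqref{ope} shows that \eqref{Z} holds
for $\alpha+\beta$, with
\begin{equation}\label{ZZ}
Z_\alpha Z_\beta=\epsilon(\alpha,\beta)Z_{\alpha+\beta}.
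\end{equation}
Note that $Z_{\alpha+\beta}$ is determined by $x_{\alpha+\beta}(z)$, so it
depends only on the sum $\alpha+\beta$.

We claim that the $Z_\alpha$ satisfy every relation
$e^{\alpha_1}\cdots e^{\alpha_p}=\pm e^{\alpha_{p+1}}\cdots e^{\alpha_q}$
among roots of $Q'$. Choose a root $\beta\in Q'$ with
$|(\beta|\alpha_i)|>\sum_j|(\alpha_i|\alpha_j)|$ for all $i$; the root
$\alpha_{tv}$ with $v$ generic and $t$ large will do. Moving a factor to the
other side of the relation replaces $\alpha_i$ by $-\alpha_i$, so we may
assume that all $(\beta|\alpha_i)$ are negative. Multiply both sides on the
right by the invertible operator $Z_\beta$ and apply \eqref{ZZ} repeatedly.
This proves the claim.

Since the roots generate $Q'$, the space $\mathcal Z$ is a module over the
twisted group algebra of $Q'$, graded by $\gamma+Q'$. Such a module is
induced from its component of degree $\gamma$, which is $\Omega$. This gives
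the isomorphism. The formula for $d$ holds on $e^\gamma\otimes\Omega_s$ by
definition, and both sides have the same commutators with the operators
\eqref{FK}.
\end{proof}

Let $\mathfrak b\subset\g$ be the subalgebra generated by the elements in
\eqref{FK}. It acts on the factor $V'$, by the same operators for every $M$.
If $\nu\in Q'$ is non-zero and isotropic, then $\mathfrak b$ contains all
$a[\nu+n\delta]$ with $a\perp\delta$. Indeed, by \eqref{br} it contains
$(\alpha+m\delta)[\nu+n\delta]$ for all roots $\alpha\in Q'\cap\nu^\perp$,
and these roots generate $Q'\cap\nu^\perp$ by Lemma \ref{planes}.

\subsection{The Virasoro action}
We compare $M$ with the \emph{model} $\cP(N)$, where $N\in\mathcal O_\gamma$
is a Verma module. The operators $1$ and $L_k$ ($k\in\Z$) are linearly
independent on $N$. Hence constants that are known not to depend on $M$ can
be read off from the model.

\begin{proposition}\label{vir}
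There is a unique Virasoro field $\ell(z)=\sum\ell_kz^{-k-2}$ on $\Omega$
such that \eqref{iso} holds on $M[\delta]$ with $\ell$ in place of $L$. It
has central charge $26-r$, and $\ell_k\Omega_s\subset\Omega_{s-k}$.
\end{proposition}
\begin{proof}
The difference $x-B_x\otimes1$ is linear in $x=a[\nu+n\delta]$. It vanishes
for $a\perp\delta$, since then $x\in\mathfrak b$. So there are operators
$D_n^\nu$ on $M[\delta]$ with
\begin{equation}\label{D}
x=B_x\otimes1-(a|\delta)D^\nu_n .
\end{equation}
Put $D^\nu(z)=\sum_nD_n^\nu z^{-n-2}$. In the model,
$D^\nu(z)=\Gamma^\nu(z)\otimes L(z)$.

Let $y\in\mathfrak b$ be homogeneous. Suppose that $[y,\g_{\nu+n\delta}]$
lies in $\mathfrak b$, or in some $\g_{\nu''+m\delta}$ with $\nu''\in Q'$
non-zero and isotropic. Substituting \eqref{D} into this bracket gives
$[y,D_n^\nu]=cD_m^{\nu''}+B\otimes1$, where $c\in\C$ and $B$ do not depend
on $M$ (and $c=0$ in the first case). The model shows that $B=0$, and it
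determines $c$. In this way we obtain three relations on $M[\delta]$:
\begin{align}
[h(m),D^\nu(z)]&=(h|\nu)z^mD^\nu(z),\label{r1}\\
[\Gamma^\alpha(w),D^\nu(z)]&=0,\label{r2}\\
[b[\nu'],D^\nu(z)]&=\epsilon(\nu',\nu)D^{\nu+\nu'}(z).\label{r3}
\end{align}
In \eqref{r2}, $\alpha\in Q'$ is a root with $(\alpha|\nu)\ge0$, so that
$(\alpha+\nu)^2\ge2$. In \eqref{r3}, $\nu'\in Q'$ is isotropic, orthogonal
to $\nu$ and not proportional to it, and $b\in\h'$ satisfies $(b|\nu')=0$
and $(b|\nu)=1$.

By \eqref{r1} we can write $D^\nu(z)=\Gamma^\nu(z)\ell^\nu(z)$, where
$\ell^\nu(z)$ commutes with all $h(m)$. By \eqref{r2}, $\ell^\nu(z)$
commutes with $e^\alpha$ if $(\alpha|\nu)\ge0$, and hence also with
$e^{-\alpha}$. So $\ell^\nu(z)$ acts on the factor $\Omega$ only. Now
\eqref{r3} gives $\ell^\nu=\ell^{\nu+\nu'}$, and by symmetry
$\ell^\nu=\ell^{\nu'}$. Any two vectors of $Q'$ are orthogonal to a common
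hyperbolic plane in $Q'$, so $\ell=\ell^\nu$ does not depend on $\nu$.
Comparing eigenvalues of $d$ shows that $\ell_k$ lowers $s$ by $k$.

Finally, substitute \eqref{D} into
$[\g_{\nu+m\delta},\g_{\nu+n\delta}]\subset\g_{2\nu+(m+n)\delta}$, and take
the matrix coefficient from $e^\gamma$ to $e^{\gamma+2\nu}$ in the factor
$V'$. This coefficient of $\Gamma^\nu(z)\Gamma^\nu(w)$ is
$\pm(zw)^{(\gamma|\nu)}$, and all other terms have degree at most one in
$\ell$. By homogeneity, the result has the form
$[\ell_j,\ell_k]=a_{jk}\ell_{j+k}+b_{jk}$, with constants that do not depend
on $M$. The model shows that these are the Virasoro relations with central
charge $26-r$.
\end{proof}

So far nothing relates $\ell_0$ to the grading of $\Omega$. For this we need
a second light cone.

\begin{lemma}\label{shell}
The operator $\ell_0$ acts on $\Omega_s$ by $s$.
\end{lemma}
\begin{proof}
Choose $\langle\nu_1,d_1\rangle\oplus\langle\nu_2,d_2\rangle\cong U^2$ in
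$Q'$, and put $C_j=\nu_1[\nu_2+j\nu_1]$. Apply Lemma \ref{vacuum} and the
remark after it to $(\nu_1,d_1)$ in place of $(\delta,d)$. Up to signs, on
$M[\nu_1]$ the elements $d[j\nu_1]$, $C_j$ and $d[\nu_2]$ act by $d(j)$,
$\Res z^{j-1}\Gamma^{\nu_2}(z)$ and $\Res d(z)\Gamma^{\nu_2}(z)$. The fields
$d(z)$ and $\Gamma^{\nu_2}(w)$ commute. Therefore, on $M[\nu_1]$,
\begin{equation}\label{star}
d[\nu_2]=C_0\,d+\sum_{j>0}\big(\pm C_{-j}\,d[j\nu_1]\pm d[-j\nu_1]\,C_j\big),
\end{equation}
and the sum is finite on each vector.

Now return to $M[\delta]=V'\otimes\Omega$. Choose $\lambda\in\gamma+Q'$ with
$(\lambda|\nu_1)=1$ and $(\lambda|\nu_2)=0$, and let $v\in\Omega_s$. Then
$e^\lambda\otimes v\in M[\nu_1]$. Apply \eqref{star} to this vector, and
take the component along $e^{\lambda+\nu_2}\otimes\Omega$.

The element $C_j\in\mathfrak b$ acts on $V'$ and commutes with $L_0'$. For
$j>0$, the eigenvalues of $L_0'$ on $F_{\lambda+j\nu_1}$ and on
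$F_{\lambda+\nu_2+j\nu_1}$ exceed $\lambda^2/2$. So $C_je^\lambda=0$, and
the image of $C_{-j}$ has no component along $e^{\lambda+\nu_2}$. Thus the
sum in \eqref{star} does not contribute. Define the sign $\varepsilon$ by
$e^{\nu_2}e^\lambda=\varepsilon e^{\lambda+\nu_2}$. The term $C_0d$
contributes $\varepsilon(1-\lambda^2/2-s)v$. By Proposition \ref{vir}, the
left-hand side contributes $cv-\varepsilon\ell_0v$, where $c$ does not
depend on $M$ or $s$. So $\ell_0-s$ is a constant independent of $M$, and in
the model this constant is zero.
\end{proof}

We have constructed an exact functor
$\Omega:\mathcal C_\gamma\to\mathcal O_\gamma$. By Proposition \ref{model},
\begin{equation}\label{inverse}
\Omega\circ\cP\cong\operatorname{id}.
\end{equation}

\begin{lemma}\label{verma}
We have $\Omega(P^k_\gamma)\cong\mathsf M(1-k)$.
\end{lemma}
\begin{proof}
Tensoring with the lowest vector of $\mathsf M(1-k)$ gives a map
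$P^k_\gamma\to\cP(\mathsf M(1-k))$ of $\g$-modules. The image of the induced
map $\Omega(P^k_\gamma)\to\mathsf M(1-k)$ contains the lowest vector, so this
map is onto. By \eqref{dim} it is bijective.
\end{proof}

\subsection{Submodules}
Let $\cX$ be the graph whose vertices are the unimodular isotropic vectors
of $Q$. Two vertices are \emph{adjacent} if they are orthogonal and form a
unimodular pair. If $\delta'$ is adjacent to $\delta$, we may choose $d$ so
that $\delta'\in Q'$.

Let $\mathfrak a_\delta$ be the subalgebra generated by all $\g_\beta$ with
$\beta\perp\delta$ and $\beta^2\ge0$. Define $\mathfrak a_{\delta,\delta'}$
in the same way, using $\beta\perp\delta,\delta'$. Both algebras contain
$\h$. For $j\in\Z$, let $V'_j\subset V'$ be the sum of the $F_\lambda$ with
$(\lambda|\delta')=j$.

\begin{lemma}\label{sub}
The $\mathfrak a_\delta$-submodules of $M[\delta]$ are the subspaces
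$V'\otimes N$, where $N\subset\Omega$ is a Virasoro submodule. The
$\mathfrak a_{\delta,\delta'}$-submodules of $V_j'\otimes\Omega$ are the
subspaces $V_j'\otimes N$, for the same $N$.
\end{lemma}
\begin{proof}
These subspaces are submodules by Lemma \ref{vacuum}, Proposition \ref{vir}
and Lemma \ref{shell}. Conversely, let $R\subset V_j'\otimes\Omega$ be an
$\mathfrak a_{\delta,\delta'}$-submodule. It is graded and stable under the
$h(n)$, so it is determined by $R\cap\mathcal Z$. The latter is stable under
$e^\alpha$ for all roots $\alpha\in Q'\cap\delta'^\perp$, and these roots
generate $Q'\cap\delta'^\perp$. So $R=V_j'\otimes N$ for a subspace
$N\subset\Omega$. Formula \eqref{iso} with $\nu=\delta'$ shows that $N$ is
stable under $\ell(z)$. The same argument applies to $\mathfrak a_\delta$.
\end{proof}

\begin{lemma}\label{levi}
We have $\mathfrak a_\delta=\bigoplus_{\beta\perp\delta}\g_\beta$.
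\end{lemma}
\begin{proof}
Let $\beta\perp\delta$, and suppose first that the pair $(\delta,\beta)$ is
unimodular. By Lemma \ref{planes}(b) there is a vertex $\delta'$ adjacent to
$\delta$ with $(\delta'|\beta)=1$. Apply Lemma \ref{sub} to $M=\g$, with
$\delta$ and $\delta'$ interchanged and $j=0$. The subspace
$\mathfrak a_\delta\cap\g[\delta']$ is an
$\mathfrak a_{\delta,\delta'}$-submodule, so it corresponds to a Virasoro
submodule $N\subset\Omega(\g)$. It contains $x_\alpha$ for every root
$\alpha\perp\delta$ with $(\alpha|\delta')=1$, so $N$ contains
$\Omega(\g)_0$. By Lemma \ref{verma}, $\Omega(\g)$ is a quotient of
$\mathsf M(0)$. Hence $N=\Omega(\g)$ and $\g_\beta\subset\mathfrak a_\delta$.

In general, write $\beta=\beta'+n\delta$ with $\beta'\in Q'$. We may assume
that $\beta'\ne0$. Choose a root $\alpha\in Q'$, transversal to $\beta'$ in
$Q'$, with $(\alpha|\beta')>0$. Then the pair $(\delta,\beta-\alpha)$ is
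unimodular, and \eqref{surj} finishes the proof.
\end{proof}

\begin{corollary}\label{gen}
The elements $x_\alpha$ with $\alpha\in\Delta$ generate $\g$.
\end{corollary}
\begin{proof}
Every $\beta\in Q$ is orthogonal to a vertex of $\cX$. So by Lemma
\ref{levi} it suffices to generate the $\g_\beta$ with $\beta^2\ge0$. If
$\beta^2=0$, use \eqref{br} for the pairs
$\alpha_v,\,\beta-\alpha_v\in\Delta$, where the $\alpha_v$ generate
$\beta^\perp$ as in Lemma \ref{planes}(c). If $\beta^2=2$, choose
$\langle e,f\rangle\perp\beta$. Then $\beta-e\in\Delta$, and
$\g_\beta=[x_{\beta-e},\g_e]$ by \eqref{surj}.
\end{proof}

\section{Continuation to all weights}

\subsection{The graph of isotropic vectors}
The definition of $\cX$ makes sense for any even lattice $K$, and we denote
the resulting graph by $\cX(K)$. Such graphs are familiar from the study of
homological stability \cite{Cha}. We need only the following elementary
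facts.

\begin{lemma}\label{conn}
{\rm(a)} If $K\supset U^2$, then $\cX(K)$ is connected.

{\rm(b)} If $\lambda\in Q^*$ is unimodular, then the subgraph
$I_\lambda=\{\delta\in\cX:(\delta|\lambda)=1\}$ is non-empty and connected.
\end{lemma}
\begin{proof}
(a) By Lemma \ref{planes}(a), every vertex is adjacent to a vertex of
$\cX(U^2)$. In the matrix model of $U^2$, the vertices are the products
$uv^T$ of primitive vectors of $\Z^2$. Replacing $u$ by $u'$ with
$\det(u,u')=\pm1$ gives an adjacent vertex, and likewise for $v$. So
$\cX(U^2)$ is connected by Euclid's algorithm.

(b) The subgraph is non-empty by Lemma \ref{planes}(b). Let
$a,b\in I_\lambda$. Choose $\langle e,f\rangle\perp a,b,\lambda$, and put
$a'=a+e$. The vector $b-(a|b)f$ is orthogonal to $a'$ and $b$, and it pairs
to $1$ with $\lambda$. By Lemma \ref{planes}(b) there is an isotropic $u$
with the same three pairings that is transversal to $a',b,\lambda$. Then
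$a,a',u,b$ is a path in $I_\lambda$.
\end{proof}

\subsection{Absence of monodromy}
For $\delta\in\cX$, let $\cS_\delta$ be the set of
$\mathfrak a_\delta$-submodules of $M[\delta]$. Let $a,b$ be adjacent. By
Lemma \ref{sub}, intersecting with $M[a]\cap M[b]$ identifies both $\cS_a$
and $\cS_b$ with the set of $\mathfrak a_{a,b}$-submodules of
$M[a]\cap M[b]$. This defines a bijection $\tau_{ba}:\cS_a\to\cS_b$, with
inverse $\tau_{ab}$.

\begin{lemma}\label{mono}
The composite of the bijections $\tau$ along a path in $\cX$ depends only on
the end points of the path.
\end{lemma}
\begin{proof}
Let $a,b,c$ be a unimodular triple of pairwise orthogonal vertices. Choose
$\lambda\in\gamma+Q$ that pairs to $1$ with all three. By Lemma \ref{sub},
an element of $\cS_c$ is determined by its intersection with
$\bigoplus_nM_{\lambda+nc}$. This space lies in $M[a]\cap M[b]\cap M[c]$.
Therefore
\begin{equation}\label{tri}
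\tau_{cb}\tau_{ba}=\tau_{ca}.
\end{equation}

Now let $a,b$ be arbitrary vertices. The lattice $K=Q\cap\{a,b\}^\perp$
contains $U^2$, and every $u\in\cX(K)$ is adjacent to both $a$ and $b$. Put
$\sigma_{ba}=\tau_{bu}\tau_{ua}$. If $u,u'$ are adjacent in $\cX(K)$, then
\eqref{tri} applies to the triples $(a,u,u')$ and $(b,u,u')$. So by Lemma
\ref{conn}(a), $\sigma_{ba}$ does not depend on $u$.

Any three vertices $a,b,c$ are orthogonal to a common hyperbolic plane,
because $Q\supset U^4$. Taking $u$ in this plane, we get
$\sigma_{cb}\sigma_{ba}=\sigma_{ca}$. Finally, if $a$ and $b$ are adjacent,
then $\sigma_{ba}=\tau_{ba}$ by \eqref{tri}.
\end{proof}

\begin{proposition}\label{extend}
Every Virasoro submodule $N\subset\Omega(M)$ has the form $\Omega(R)$ for a
$\g$-submodule $R\subset M$.
\end{proposition}
\begin{proof}
By Lemmas \ref{conn}(a) and \ref{mono}, $V'\otimes N$ extends to a family
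$R^a\in\cS_a$, $a\in\cX$, whose members agree on the overlaps of adjacent
vertices. For a unimodular $\lambda\in\gamma+Q$, put
$R_\lambda=R^a\cap M_\lambda$ with $a\in I_\lambda$. By Lemma \ref{conn}(b)
this does not depend on $a$. It suffices to prove that
\begin{equation}\label{stable}
uR_\lambda\subset R_\mu
\end{equation}
for all unimodular $\lambda,\mu$ and all $u\in\cU(\g)$ of weight
$\mu-\lambda$. For then the submodule generated by all $R_\lambda$ meets
$M[\delta]$ in $V'\otimes N$. We may assume that $u$ is a product of $p$
homogeneous elements of $\g$ of non-zero weight, and we use induction on
$p$.

Let $p=1$. If the pair $(\lambda,\mu)$ is unimodular, then there is a vertex
$a\in I_\lambda\cap I_\mu$. By Lemma \ref{levi} we have
$u\in\mathfrak a_a$, so \eqref{stable} holds. In general, choose a root
$\alpha$ transversal to $\lambda,\mu$ with $(\alpha|\mu-\lambda)>0$. By
\eqref{surj}, $u=x_\alpha y-yx_\alpha$ with $y\in\g$. The two products pass
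through the weights $\mu-\alpha$ and $\lambda+\alpha$. Each of these forms a
unimodular pair with $\lambda$ and with $\mu$, so the previous case applies.

Let $p>1$, and write $u=u'x$ with $x\in\g_\beta$. Choose a root $\alpha$
transversal to $\lambda,\mu,\beta$ with $(\alpha|\beta)>0$, and write
$x=[x_\alpha,y]$. Then
\[
u=x_\alpha u'y+[u',x_\alpha]\,y-y\,u'x_\alpha-[u',y]\,x_\alpha .
\]
Each of $u'$, $[u',x_\alpha]$ and $[u',y]$ is a sum of products of $p-1$
elements of $\g$. The weights between the displayed factors are
\[
\lambda+\beta-\alpha,\qquad\mu-\alpha,\qquad\lambda+\alpha,\qquad
\mu-\beta+\alpha .
\]
They are unimodular by transversality, so the induction hypothesis applies
to every factor.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
We first show that $\Omega(M)=0$ only if $M$ is trivial. If $\Omega(M)=0$,
then $\cS_\delta$ has one element. Hence every $\cS_a$ has one element, and
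$M[a]=0$ for all $a\in\cX$. So $M$ has no unimodular weights. Suppose that
$\lambda\ne0$ is a weight. Choose a root $\alpha$ transversal to $\lambda$
with $(\alpha|\lambda)<0$. Then $\lambda+\alpha$ is a unimodular weight,
which is a contradiction.

Thus the exact functor $\Omega$ induces a faithful functor
$\overline{\mathcal C}_\gamma\to\mathcal O_\gamma$. It is essentially
surjective by \eqref{inverse}. To see that it is full, let
$\phi:\Omega(M_1)\to\Omega(M_2)$ be a morphism. By Proposition \ref{extend},
its graph is $\Omega(R)$ for a submodule $R\subset M_1\oplus M_2$. The
projection $R\to M_1$ has trivial kernel and cokernel, so it is invertible
in $\overline{\mathcal C}_\gamma$. Its inverse, followed by the projection
$R\to M_2$, is a morphism that induces $\phi$.

So $\Omega$ is an equivalence, and by \eqref{inverse} $\cP$ is its inverse.
The statement about Verma modules is Lemma \ref{verma}. \qed

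\subsection{Proof of the corollaries}
Let $M$ be irreducible and non-trivial. By Proposition \ref{extend},
$\Omega(M)$ is irreducible, so $\Omega(M)\cong\mathsf L(1-k)$ for some $k$.
Suppose that two such modules $M_1,M_2\in\mathcal C_\gamma$ have the same
$k$. The graph of an isomorphism $\Omega(M_1)\cong\Omega(M_2)$ comes from a
submodule $R\subset M_1\oplus M_2$. Both projections of $R$ are onto. Their
kernels are trivial submodules of $M_2$ and $M_1$, hence zero. So
$M_1\cong M_2$.

Since $M\cong\cP(\mathsf L(1-k))$ in $\overline{\mathcal C}_\gamma$, the
multiplicities of the non-zero weights of $M$ are given by \eqref{dim}. In
particular, $2k$ is the largest square of a non-zero weight.

Conversely, given $(\gamma,k)$, take a non-zero $\mu\in\gamma+Q$ with
$\mu^2=2k$, for instance $\mu=d+\gamma+(k-\gamma^2/2)\delta$. The module
$\cU(\g)e^\mu\subset P^k_\gamma$ is generated by a one-dimensional weight
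space, so it has a unique irreducible quotient. The largest square of a
non-zero weight of this quotient is $2k$. This proves Corollary \ref{c1}.

For Corollary \ref{c2}, write $26-r=13-6(t+t^{-1})$. By the Kac determinant
formula (see \cite{FF}), $\mathsf M(s)$ is reducible exactly when $s$ is one
of the numbers
\[
s_{m,n}=\tfrac14(m^2-1)t+\tfrac14(n^2-1)t^{-1}-\tfrac12(mn-1),
\qquad m,n\ge1 .
\]
If there is only one such pair $(m,n)$, and $\mathsf M(s+mn)$ is
irreducible, then $\mathsf L(s)=\mathsf M(s)/\mathsf M(s+mn)$.

The number $t$ is rational if and only if $(r-1)(r-25)$ is a square. For
$r\ge8$ this happens only for the five excluded values. So $t$ is
irrational, and $s_{m,n}$ is rational only when $m=n$. The numbers
$s_{m,m}=(m^2-1)(r-25)/24$ are distinct. An equality $s_{m,m}+m^2=s_{n,n}$
would give $m^2(r-1)=n^2(r-25)$, which is impossible. Since $1-k$ is
rational, the formulas now follow from Corollary \ref{c1}. \qed

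\appendix
\section{Hyperbolic planes in Milnor lattices}\label{app}

We prove Proposition \ref{milnor}. The forms of the simple, simple elliptic
and cusp singularities have at most one negative eigenvalue. For every other
singularity, Ebeling \cite{E1} proved that the vanishing cycles are exactly
the vectors of square $2$ that pair to $1$ with some vector of the Milnor
lattice (see also \cite{E2}). This gives the statement about $\Delta$.

By Arnold's classification \cite{AGV}, every such singularity is adjacent to
$E_{12}$, $Z_{11}$ or $Q_{10}$. Their Milnor lattices are $E_n\oplus U^2$
with $n=8,7,6$, so $Q$ contains one of these lattices. Each of them has rank
at least $10$ and a cyclic discriminant group. Hence the form of $Q$ has
rank at least $9$ modulo every prime. In other words, $r\ge l+9$, where $l$
is the minimal number of generators of $Q^*/Q$. Moreover, $Q$ has at least
eight positive eigenvalues.

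By a theorem of Nikulin \cite[Corollary 1.13.5]{N}, an indefinite
non-degenerate even lattice with $r\ge l+3$ splits off a hyperbolic plane.
Splitting it off lowers $r$ by $2$, removes one eigenvalue of each sign, and
does not change $l$. So this can be done four times. \qed

\end{document}
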